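\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\p}{\mathsf{p}}
\renewcommand{\k}{\mathsf{k}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\true}{\mathsf{T}}
\newcommand{\false}{\mathsf{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pto}{\rightharpoonup}
\newcommand{\dn}{{\downarrow}}
\newcommand{\sy}[1]{\mathsf{#1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Kone}{\mathcal{K}_1}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\DeclareMathOperator{\dom}{dom}

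\title{Effective Operations of All Finite Types in Pcas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Faber and van Oosten showed how to adjoin a functional of type 2 to a partial combinatory algebra (pca) in a universal way, and Zoethout obtained a lax version for type 3. We treat every finite type. For a functional $\Phi$ of type $n+2$ we construct a pca $A[\Phi]$ in which $\Phi$ is an effective operation, and through which the decidable morphisms that make $\Phi$ effective factor. The factorization is unique among the morphisms that respect realizers of types up to $n$, and largest among those that respect realizers of types up to $n-1$.

Neither bound can be lowered, whatever pca is used in place of $A[\Phi]$. In particular, unrestricted uniqueness fails from type 3 on, and a largest factorization need not exist from type 4 on.

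We also prove a version of the theorem within the original category of pcas and total morphisms, and we draw a consequence for local operators.
\end{abstract}

\section{Introduction}
Van Oosten \cite{vO06} showed that an oracle for a partial function can be adjoined freely to any partial combinatory algebra (pca). Faber and van Oosten \cite{FvO} went up one type. Given a pca $A$ and a partial functional $F\colon A^A\pto A$, they construct a pca $A[F]$ in which $F$ is an effective operation, meaning that its values can be computed from indices of its arguments. Every decidable applicative morphism out of $A$ for which $F$ is effective factors through $A[F]$, uniquely up to equivalence \cite[Theorem 3.3]{FvO}. They note that their approach to effective operations does not carry over to higher types, and ask what their theorem on local operators should become in type 3.

The closest later work is by Zoethout \cite{Z}. He passes to relative ordered pcas and partial morphisms, and views a type 3 functional on $A$ as a type 2 functional on the pca $\mathcal{B}A$ of partial functions from \cite{vO11}. This gives a lax factorization property \cite[Theorem 7.3]{Z}, with a largest factorization in place of a unique one. He also identifies an obstacle. A function occurs in $\mathcal{B}A$ both as an element and through the elements that compute it, and the two cannot always be translated into each other. We know of no corresponding result in type 4 or above.

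In this paper we treat all finite types. Call a morphism \emph{$n$-closed} if it respects the realizers of the functionals of type at most $n$ (definition \ref{dfn:closed}); the $0$-closed morphisms are just the factorizations. Theorem \ref{thm:main} gives, for $\Phi$ of type $n+2$, a pca $A[\Phi]$ that is initial with respect to $n$-closed morphisms. For $n=0$ this is the theorem of Faber and van Oosten. For $n=1$ it yields the lax property, together with an exact universal property. Like Zoethout's, the pca $A[\Phi]$ has non-computable elements in general. Theorem \ref{thm:ordinary} is a version that stays inside the category of \cite{FvO}: there one obtains a universal pca for each possible collection of representable functionals of type at most $n$.

Theorem \ref{thm:sharp} shows that the closedness conditions cannot be weakened, for any choice of pca. So type 2 is the last type in which the property of \cite{FvO} always holds, and type 3 is the last in which the lax property always holds. In the final section we extend Zoethout's description of the first-order effect of a functional to all types, and apply it to the question on local operators.

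Several ingredients are borrowed. The setting, and the idea of keeping functions around as non-computable elements, come from \cite{Z}. Construction in ordinal stages, and defining an application by clauses on tagged data, both occur in \cite{FvO}. The clause for applying $\Phi$ is modelled on Kleene's scheme S8 \cite{Kleene}, and the correctness proof of our interpreter is a logical relations argument of the kind used in \cite{LN}. To remove Zoethout's obstacle we add operations that turn any realizer of a functional into the functional itself. The resulting translations resemble those of normalization by evaluation \cite{BS}.

\section{Preliminaries}
We work with the relative ordered pcas of \cite[Sections 2 and 3]{Z}, where the basic facts below are proved; see also \cite{HvO,vObook}.

For possibly undefined expressions, $t\lesssim s$ means that if $s$ is defined, then so is $t$, and $t\le s$. We write $\dn a$ for $\{a'\mid a'\le a\}$. For posets $P,Q$, let $[P\pto Q]$ be the set of order-preserving partial maps with downward closed domain. It is ordered by: $h\le h'$ if $h(y)\lesssim h'(y)$ for all $y$. Thus smaller maps are more defined, and the empty map is the top element. A poset is \emph{chain-complete} if every non-empty chain has a meet. If $Q$ is chain-complete, then so is $[P\pto Q]$: the meet of a chain $(h_i)$ sends $y$ to the meet of those $h_i(y)$ that are defined.

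\begin{definition}
A \emph{pca} is a poset $A$ with an application $(a,b)\mapsto ab$ in $[A\times A\pto A]$ and a subset $A^\#$ of \emph{computable} elements. The set $A^\#$ must be upward closed and closed under application, and contain elements $\k,\s$ such that for all $a,b,c$:
\[
\k ab\le a,\qquad \s ab\text{ is defined},\qquad \s abc\lesssim ac(bc).
\]
The pca is \emph{ordinary} if its order is discrete and $A^\#=A$.
\end{definition}

The ordinary pcas are the pcas of \cite{FvO}. An example is Kleene's first model $\Kone$.

The usual programming tools are available. A term $t$ has an abstraction $\la \vec x\ra t$, which is defined for all values of its remaining variables and satisfies $(\la\vec x\ra t)\vec a\lesssim t(\vec a)$. It is computable if the constants in $t$ are. There are computable booleans $\true=\k$ and $\false=\k(\s\k\k)$, numerals $\overline{i}$, and a pairing $\p$ with projections $\p_0,\p_1$. There is a definition by cases that evaluates only the selected branch. The \emph{recursion theorem} provides, for a term $t(e,\vec x)$ with computable constants, an $e\in A^\#$ with $e\vec a\lesssim t(e,\vec a)$.

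Throughout, pcas are assumed \emph{nontrivial}: $\true$ and $\false$ have no common lower bound. For ordinary pcas this only excludes the one-element pca.

For subsets $P,Q$ of a pca, $tP\subseteq Q$ means that $tb$ is defined and lies in $Q$ for all $b\in P$, and similarly for several arguments. Let $P(y),Q(y)$ be families of downsets of $B$ with the same index set. We write $P\preceq Q$ if a single $t\in B^\#$ satisfies $tP(y)\subseteq Q(y)$ for all $y$. We write $P\cong Q$ if $P\preceq Q\preceq P$.

\begin{definition}
A \emph{morphism} $\gamma\colon A\pto B$ is an order-preserving map from $A$ to the downsets of $B$ such that:
\begin{enumerate}[(i)]
\item $\gamma(a)$ meets $B^\#$ for all $a\in A^\#$;
\item some $r\in B^\#$, a \emph{tracker}, satisfies $r\gamma(a)\gamma(a')\subseteq\gamma(aa')$ whenever $aa'$ is defined.
\end{enumerate}
It is \emph{total}, written $\gamma\colon A\to B$, if no $\gamma(a)$ is empty. It is \emph{decidable} if some $d\in B^\#$ satisfies $d\gamma(\true)\subseteq\dn\true$ and $d\gamma(\false)\subseteq\dn\false$. If $A$ is chain-complete, $\gamma$ is \emph{continuous} if it sends meets of non-empty chains to intersections.
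\end{definition}

These are the partial applicative morphisms of \cite{Z}, each of which is equivalent to an order-preserving one. Between ordinary pcas they are Longley's applicative morphisms \cite{Longley}. If $A$ is discrete, then chain-completeness and continuity are automatic.

For $\varepsilon\colon B\pto C$ and a family $P$ in $B$, put $(\varepsilon P)(y)=\bigcup_{b\in P(y)}\varepsilon(b)$. This also defines composition of morphisms. We use four simple facts.
\begin{enumerate}[(M1)]
\item For $a\in A^\#$ there is $\tilde a\in B^\#$ with $\tilde a\gamma(a')\subseteq\gamma(aa')$ whenever $aa'$ is defined. Take $\la x\ra rbx$ with $b\in\gamma(a)\cap B^\#$.
\item If $P\preceq Q$, then $\varepsilon P\preceq\varepsilon Q$. This follows from (M1).
\item If $\gamma$ is decidable, the families $\gamma(\overline i)$ and $\dn\overline i$, for $i$ in a finite set, are equivalent. For one direction, transport the tests for the numerals by (M1) and apply $d$. For the other, choose a computable element in each $\gamma(\overline i)$.
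\item If $\varepsilon\gamma\cong\delta$ and $\delta$ is decidable, then so is $\varepsilon$. Indeed, a computable element of $B$ sends $\true$ into $\gamma(\true)$ and $\false$ into $\gamma(\false)$. Transport it along $\varepsilon$, pass to $\delta$, and decide.
\end{enumerate}

\section{Effective operations}
Let $A$ be a chain-complete pca. The following definition covers total and partial functionals at once.

\begin{definition}
A \emph{type structure} over $A$ is a sequence of posets $X_0,X_1,\ldots$ such that $X_0=A$ and $X_{k+1}$ is a downward closed subset of $[X_k\pto A]$. A \emph{functional of type $n+2$} over $X$ is an element of $[X_{n+1}\pto A]$.
\end{definition}

Each $X_k$ is chain-complete. Only $X_0,\ldots,X_{n+1}$ will matter for a functional of type $n+2$.

\begin{example}
Taking $\cM_{k+1}=[\cM_k\pto A]$ gives the hereditarily monotone partial functionals, which go back to Platek \cite{Platek} and are the ones considered in \cite{Z}. If $A$ is discrete, we may take for $X_{k+1}$ any set of total functions $X_k\to A$, and then all $X_k$ are discrete. Taking all total functions gives the full type structure $\cS$.
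\end{example}

\begin{definition}[Effective operation]
Let $\gamma\colon A\pto B$. Put $I_0^\gamma=\gamma$, and for $x\in[X_k\pto A]$ put
\[
I^\gamma_{k+1}(x)=\{b\in B\mid b\,I_k^\gamma(y)\subseteq\gamma(x(y))\text{ for all }y\in\dom x\}.
\]
The elements of $I_k^\gamma(x)$ are the \emph{realizers} of $x$. We say that $x$ is \emph{$\gamma$-representable} if it has a realizer, and \emph{$\gamma$-effective} if it has a realizer in $B^\#$.
\end{definition}

For ordinary pcas and $X=\cS$, the $\gamma$-effective functionals of type 2 form the set $E_\gamma$ of \cite{FvO}.

\begin{definition}\label{dfn:closed}
Let $\gamma\colon A\pto B$ and $\delta\colon A\pto C$. A morphism $\varepsilon\colon B\pto C$ is \emph{$n$-closed from $\gamma$ to $\delta$} if for each $k\le n$ we have $\varepsilon I^\gamma_k\cong I_k^\delta$, as families indexed by $X_k$.
\end{definition}

So $0$-closed means $\varepsilon\gamma\cong\delta$. Identities are $n$-closed, and by (M2) so are composites of $n$-closed morphisms.

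\begin{lemma}\label{lem:I}\leavevmode
\begin{enumerate}[(i)]
\item The sets $I_k^\gamma(x)$ are downsets, and $I_k^\gamma$ preserves the order. If $\gamma$ is continuous, $I_k^\gamma$ sends meets of non-empty chains to intersections.
\item If $\varepsilon$ is $k$-closed from $\gamma$ to $\delta$, then $\varepsilon I^\gamma_{k+1}\preceq I^\delta_{k+1}$, as families indexed by all of $[X_k\pto A]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The first sentence is immediate, and so is the second in type 0. Let $x$ be the meet of a chain $(x_i)$ in $[X_k\pto A]$, and let $b$ realize every $x_i$. If $y\in\dom x$ and $c\in I_k^\gamma(y)$, then $bc\in\gamma(x_i(y))$ for all $i$ with $y\in\dom x_i$. By continuity, $bc\in\gamma(x(y))$.

(ii) Let $r$ track $\varepsilon$, let $t$ witness $I_k^\delta\preceq\varepsilon I_k^\gamma$, and let $t'$ witness $\varepsilon\gamma\preceq\delta$. Then $\la bc\ra t'(rb(tc))$ is a witness.
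\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $A$ be a chain-complete pca, $X$ a type structure over $A$, and $\Phi$ a functional of type $n+2$ over $X$, where $n\ge0$. There are a pca $A[\Phi]$ and a total, decidable, continuous morphism $\iota\colon A\to A[\Phi]$ such that:
\begin{enumerate}[(i)]
\item $\Phi$ is $\iota$-effective, and all elements of $X_0,\ldots,X_n$ are $\iota$-representable.
\end{enumerate}
Moreover, let $\gamma\colon A\pto B$ be decidable and continuous, and let $\Phi$ be $\gamma$-effective. Then:
\begin{enumerate}[(i)]\setcounter{enumi}{1}
\item There is a decidable morphism $\gamma_\Phi\colon A[\Phi]\pto B$ that is $n$-closed from $\iota$ to $\gamma$; in particular $\gamma_\Phi\iota\cong\gamma$. It is total if all elements of $X_0,\ldots,X_n$ are $\gamma$-representable.
\item If $\delta$ is $n$-closed from $\iota$ to $\gamma$, then $\delta\cong\gamma_\Phi$.
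\item If $n\ge1$ and $\delta$ is $(n-1)$-closed from $\iota$ to $\gamma$, then $\delta\preceq\gamma_\Phi$.
\end{enumerate}
\end{theorem}

Parts (i)--(iii) determine $A[\Phi]$ up to equivalence. The difficulty in constructing it is that being a realizer of type 2 or more is not a monotone condition: when the application grows, there are more arguments to be handled. We therefore put a fixed name for each functional of type at most $n$ into the pca, and test realizers on these names only.

\subsection{The construction}\label{sec:construction}
Regard $X_0,\ldots,X_n$ as disjoint, and call their elements \emph{atoms}. Take a finite set $\Sigma$ of new \emph{symbols}:
\[
\sy K,\ \sy S,\ \sy{cons},\ \sy{fst},\ \sy{snd},\ \sy{kind},\ \sy{app},\ \sy{dec},\ \sy{call},\qquad \sy{ev}_k,\ \sy{abs}_k\quad(1\le k\le n).
\]
Let $V$ be the set of finite binary trees whose leaves are atoms or symbols. We write $u\star v$ for the tree with components $u$ and $v$, and call it a \emph{pair}. Every tree has a \emph{kind}. Atoms in $X_k$ have kind $k$, pairs have kind $n+1$, and each symbol has a number of its own above $n+1$.

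Put $u\le v$ if $u$ and $v$ have the same shape and the same symbols in the same places, and each atom of $u$ is of the same kind as, and below, the corresponding atom of $v$. Then $V$ is chain-complete, with meets computed leaf by leaf.

For $m\in[V\times V\pto V]$, $v\in V$ and $1\le k\le n+1$, define $v^m_k\in[X_{k-1}\pto A]$ by
\[
v_k^m(y)=m(v,y)\quad\text{if $m(v,y)$ is defined and belongs to }X_0.
\]
Define a partial operation $\Gamma(m)$ on $V$, written $\circ$ for the moment, by the following clauses. It is undefined in all other cases.
\begin{enumerate}[(C1)]
\item $\sy K\circ v=\sy K\star v$ and $(\sy K\star u)\circ v=u$.
\item $\sy S\circ v=\sy S\star v$ and $(\sy S\star u)\circ v=(\sy S\star u)\star v$.
\item $((\sy S\star u)\star u')\circ v=m(m(u,v),m(u',v))$, if this is defined.
\item $\sy{cons}\circ v=\sy{cons}\star v$ and $(\sy{cons}\star u)\circ v=u\star v$. Further, $\sy{fst}\circ(u\star v)=u$ and $\sy{snd}\circ(u\star v)=v$. If $v$ has kind $i$, then $\sy{kind}\circ v=\overline i\in X_0$.
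\item For $a,a'\in X_0$: $\sy{app}\circ(a\star a')=aa'$, if this is defined in $A$. Further, $\sy{dec}\circ a=\sy K$ if $a\le\true$, and $\sy{dec}\circ a=\sy K\star((\sy S\star\sy K)\star\sy K)$ if $a\le\false$.
\item $\sy{ev}_k\circ(x\star y)=x(y)$, if $x\in X_k$ and $y\in\dom x$.
\item $\sy{abs}_k\circ v=v_k^m$, if $v_k^m\in X_k$.
\item $\sy{call}\circ v=\Phi(v^m_{n+1})$, if $v_{n+1}^m\in\dom\Phi$.
\end{enumerate}
The cases do not overlap; for $\sy{dec}$ this uses that $A$ is nontrivial. The map $v^m_k$ is monotone in both $v$ and $m$, and the sets $X_k$ and $\dom\Phi$ are downward closed. Inspecting the clauses, it follows that $\Gamma$ is an order-preserving map from $[V\times V\pto V]$ to itself.

Let $m_0$ be the empty map, let $m_{\alpha+1}=\Gamma(m_\alpha)$, and take meets at limit ordinals. Since $m_0$ is the top element, the sequence decreases, and so it reaches a fixed point $m$. We take $m$ as the application of $V$ and write $\hat v_k$ for $v_k^m$. Let $V^\#$ be the least upward closed set that contains $\Sigma\cup A^\#$ and is closed under application.

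By (C1)--(C3), this is a pca with $\k=\sy K$ and $\s=\sy S$. We call it $A[\Phi]$. Its booleans are the two values of $\sy{dec}$. They have different kinds, so $A[\Phi]$ is nontrivial. Put $\iota(a)=\dn a\subseteq X_0$. This is a total continuous morphism, tracked by $\la xy\ra\sy{app}(\sy{cons}\,x\,y)$ and decided by $\sy{dec}$.

\begin{lemma}\label{lem:names}
For $k\le n$, the families $I_k^\iota(x)$ and $\dn x$, indexed by $x\in X_k$, are equivalent. Moreover, $\Phi$ is $\iota$-effective.
\end{lemma}
\begin{proof}
We define $\sy{in}_k,\sy{out}_k\in V^\#$ with $\sy{in}_k\,x\in I_k^\iota(x)$ and $\sy{out}_k\,I^\iota_k(x)\subseteq\dn x$. For $k=0$ take the identity. Suppose they are given for some $k\le n$.

Let $x\in[X_k\pto A]$ and $u\in I^\iota_{k+1}(x)$, and put $w=\la y\ra u(\sy{in}_k\,y)$. For $y\in\dom x$ we have $wy\le x(y)$. Hence
\begin{equation}\label{eq:hat}
\hat w_{k+1}\le x.
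\end{equation}
If $k<n$, put
\[
\sy{in}_{k+1}=\la xu\ra\sy{ev}_{k+1}(\sy{cons}\,x\,(\sy{out}_k\,u)),\qquad
\sy{out}_{k+1}=\la u\ra\sy{abs}_{k+1}(\la y\ra u(\sy{in}_k\,y)).
\]
The first has the required property by (C6). The second has it by \eqref{eq:hat} and (C7), since $X_{k+1}$ is downward closed. If $k=n$, then \eqref{eq:hat} and (C8) show in the same way that $\la u\ra\sy{call}(\la y\ra u(\sy{in}_n\,y))$ realizes $\Phi$.
\end{proof}

This proves part (i). Since morphisms preserve the order, (M2) also gives, for every $\delta\colon A[\Phi]\pto B$ and $k\le n$,
\begin{equation}\label{eq:atoms}
\delta I_k^\iota\cong\delta\quad\text{on }X_k.
\end{equation}

\subsection{The universal property}
\begin{proof}[Proof of theorem \ref{thm:main}(ii)]
Let $r_\Phi\in B^\#$ realize $\Phi$. By recursion on $v\in V$, define
\[
g(v)=\{b\in B\mid \p_0b\le\overline i\text{ and }\p_1b\in g'(v)\},
\]
where $i$ is the kind of $v$, and
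\[
g'(v)=\begin{cases}
I_k^\gamma(v)&\text{if }v\in X_k,\\
B&\text{if }v\in\Sigma,\\
\{c\mid\p_0c\in g(u)\text{ and }\p_1c\in g(u')\}&\text{if }v=u\star u'.
\end{cases}
\]
We call the elements of $g(v)$ \emph{codes} of $v$. By lemma \ref{lem:I}(i) and induction on shapes, $g$ is an order-preserving map into downsets that sends meets of non-empty chains to intersections.

From a code of $v$ we can compute the kind of $v$, codes of its components if it is a pair, and a realizer if it is an atom. Conversely, a code can be assembled from these data using $\p$. In particular every symbol has a computable code, and for $k\le n$,
\begin{equation}\label{eq:g}
g\cong I_k^\gamma\quad\text{on }X_k.
\end{equation}

To find a tracker, we abbreviate
\[
R_k(e,c)=\la z\ra\p_1\bigl(e\,c\,(\p\,\overline{k-1}\,z)\bigr)\qquad(1\le k\le n+1).
\]
By the recursion theorem, choose $e\in B^\#$ that acts as follows on a code $b$ of a left argument and a code $c$ of a right argument. It first determines which clause concerns the left argument. This needs only the kinds of that tree, of its left component, and of the left component of the latter, as far as these exist. It then proceeds by cases.
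\begin{itemize}
\item For (C1), (C2) and (C4), it takes codes apart and assembles a code of the result. For $\sy{kind}$ this uses (M3).
\item For (C3), it extracts codes $b_1,b_2$ of $u,u'$ and returns $e(eb_1c)(eb_2c)$.
\item For (C5), it extracts realizers from $c$, applies the tracker or the decider of $\gamma$, and assembles a code of the result.
\item For (C6), it extracts realizers $c_1,c_2$ of $x,y$ and returns $\p\,\overline0\,(c_1c_2)$.
\item For (C7), it returns $\p\,\overline k\,R_k(e,c)$.
\item For (C8), it returns $\p\,\overline0\,(r_\Phi R_{n+1}(e,c))$.
\end{itemize}
We prove by induction on $\alpha$ that
\begin{equation}\label{eq:track}
m_\alpha(u,v)=w\quad\text{implies}\quad e\,g(u)\,g(v)\subseteq g(w).
\end{equation}
For $\alpha=0$ there is nothing to prove. At a limit, $w$ is the meet of the earlier values, so $g(w)$ is the intersection of their sets of codes.

Now pass from $\alpha$ to $\alpha+1$. Clause (C3) follows from three uses of the induction hypothesis. The other clauses up to (C6) hold by the choice of $e$. For (C7) and (C8), let $c\in g(v)$ and $x=v_k^{m_\alpha}$. We claim that
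\[
R_k(e,c)\in I_k^\gamma(x).
\]
Let $y\in\dom x$ and $z\in I_{k-1}^\gamma(y)$. Then $\p\,\overline{k-1}\,z$ is a code of the atom $y$, and $m_\alpha(v,y)=x(y)\in X_0$. By the induction hypothesis, $e\,c\,(\p\,\overline{k-1}\,z)$ is a code of $x(y)$. Its second projection therefore lies in $\gamma(x(y))$, which proves the claim. In case (C7) the claim says that $e$ returns a code of the atom $x$. In case (C8) it gives $r_\Phi R_{n+1}(e,c)\in\gamma(\Phi(x))$, as required.

By \eqref{eq:track}, $e$ tracks $g$. The trees that have a computable code form an upward closed set. This set contains $\Sigma\cup A^\#$ and, because of $e$, is closed under application. So it contains $V^\#$, and $\gamma_\Phi:=g$ is a morphism. It is $n$-closed by \eqref{eq:atoms} and \eqref{eq:g}, and hence decidable by (M4). If every atom has a realizer, then every tree has a code.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}(iii) and (iv)]
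Under either hypothesis we have $\delta\iota\cong\gamma$, and $\delta I_k^\iota\preceq I_k^\gamma$ for all $k\le n$. In case (iv), the instance $k=n$ comes from lemma \ref{lem:I}(ii). By \eqref{eq:atoms} there are $t_k\in B^\#$ with $t_k\delta(x)\subseteq I_k^\gamma(x)$ for all $x\in X_k$.

Transport $\sy{kind}$, $\sy{fst}$ and $\sy{snd}$ along $\delta$ by (M1). Given $b\in\delta(v)$, the first of these produces an element of $\delta\iota(\overline i)$, where $i$ is the kind of $v$. From it we can compute $i$, using $\delta\iota\preceq\gamma$ and (M3). So the recursion theorem provides $t\in B^\#$ such that for $b\in\delta(v)$,
\[
tb\lesssim\begin{cases}
\p\,\overline i\,(t_ib)&\text{if $v$ is an atom},\\
\p\,\overline i\,\k&\text{if $v$ is a symbol},\\
\p\,\overline i\,\bigl(\p\,(t(\widetilde{\sy{fst}}\,b))\,(t(\widetilde{\sy{snd}}\,b))\bigr)&\text{if $v$ is a pair}.
\end{cases}
\]
Induction on $v$ gives $t\delta(v)\subseteq g(v)$. Thus $\delta\preceq\gamma_\Phi$.

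If $\delta$ is $n$-closed, \eqref{eq:atoms} also gives $t'_k\in B^\#$ with $t_k'I_k^\gamma(x)\subseteq\delta(x)$. Let $r$ track $\delta$, and choose $b_\sigma\in\delta(\sigma)\cap B^\#$ for each of the finitely many symbols $\sigma$. Define $t'\in B^\#$ by recursion so that for $b\in g(v)$,
\[
t'b\lesssim\begin{cases}
t'_k(\p_1b)&\text{if }v\in X_k,\\
b_v&\text{if $v$ is a symbol},\\
r\bigl(r\,b_{\sy{cons}}\,(t'(\p_0(\p_1b)))\bigr)\,(t'(\p_1(\p_1b)))&\text{if $v$ is a pair}.
\end{cases}
\]
Induction on $v$ gives $t'g(v)\subseteq\delta(v)$. Thus $\gamma_\Phi\preceq\delta$.
\end{proof}

\begin{remark}
Let $A$ be ordinary, $X=\cS$ and $n=0$. Then $V$ is discrete and $V^\#=V$, so $A[\Phi]$ is ordinary. We recover the universal property of \cite[Theorem 3.3]{FvO}, and $A[\Phi]$ is equivalent to the pca constructed there. For $X=\cM$ and $n=1$, part (iv) says that $\gamma_\Phi$ is the largest factorization of $\gamma$, and part (iii) characterizes it as the only $1$-closed one.
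\end{remark}

\section{Effective Operations in Ordinary Pcas}
In this section all pcas are ordinary and all morphisms are total, as in \cite{FvO}. We fix a partial function $\Phi\colon\cS_{n+1}\pto A$.

A morphism $\gamma$ is \emph{discrete} \cite{Longley} if the sets $\gamma(a)$ are pairwise disjoint. Every decidable morphism out of $\Kone$ is discrete. Indeed, for $a\ne a'$ some index sends $a$ to $\true$ and $a'$ to $\false$, so a common element of $\gamma(a)$ and $\gamma(a')$ would yield a common lower bound of the booleans. This argument does not need the target to be ordinary.

In type 3 there may be no pca through which all solutions factor, even if we drop uniqueness.

\begin{example}\label{ex:split}
Let $\alpha,\beta\in\cS_1$ over $\Kone$ have incomparable Turing degrees \cite{KP}. Let $F_0\in\cS_2$ be constantly $0$, and let $F_1$ be the characteristic function of $\{\alpha,\beta\}$. Define $\Phi$ on $\{F_0,F_1\}$ by $\Phi(F_i)=i$. Then $\Phi$ is effective for $\Kone\to\Kone[\alpha]$: apply the argument to an index of $\alpha$. Likewise it is effective for $\Kone\to\Kone[\beta]$.

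Suppose both morphisms factor through a decidable $\eta\colon\Kone\to U$ for which $\Phi$ is effective. If neither $\alpha$ nor $\beta$ is $\eta$-representable, then $\k b$ with $b\in\eta(0)$ realizes both $F_0$ and $F_1$. This makes $\eta(0)$ meet $\eta(1)$, which is impossible. So one of them, say $\alpha$, is $\eta$-representable. By lemma \ref{lem:I}(ii) and totality, $\alpha$ has an index in $\Kone[\beta]$, a contradiction.
\end{example}

The example shows that one has to say which functionals of lower type are to be represented. It turns out that this is enough.

\begin{definition}
The \emph{support} of $\gamma\colon A\to B$ is $D=(D_0,\ldots,D_n)$, where $D_k$ is the set of $\gamma$-representable elements of $\cS_k$.
\end{definition}

\begin{theorem}\label{thm:ordinary}
Let $D$ be the support of some discrete decidable morphism for which $\Phi$ is effective. There are an ordinary pca $A[\Phi,D]$ and a discrete decidable morphism $\iota\colon A\to A[\Phi,D]$, depending only on $\Phi$ and $D$, such that:
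\begin{enumerate}[(i)]
\item $\iota$ has support $D$, and $\Phi$ is $\iota$-effective.
\item If $\gamma\colon A\to B$ is decidable with support $D$, and $\Phi$ is $\gamma$-effective, then there is a decidable $n$-closed morphism $A[\Phi,D]\to B$ from $\iota$ to $\gamma$. It is unique up to equivalence.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\gamma_0$ be a morphism as in the hypothesis. We define a type structure $X$ and surjections $\pi\colon D_k\to X_k$ for $k\le n$, starting from the identity of $A$. Say that $x\in\cS_{k+1}$ \emph{descends} if its restriction to $D_k$ factors through $\pi$. In that case let $\pi x\colon X_k\to A$ be the induced function.

Write $I$ for realizers over $\cS$ and $\bar I$ for realizers over $X$. Suppose $X_0,\ldots,X_k$ have been defined, and that the $\gamma$-representable elements of $\cS_j$ are exactly those of $D_j$, for all $j\le k$. Then:
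\begin{enumerate}[(a)]
\item $I_{k+1}^\gamma(x)=\bar I_{k+1}^\gamma(\pi x)$ for every $x\in\cS_{k+1}$ that descends.
\item If $\gamma$ is discrete, every $\gamma$-representable $x\in\cS_{k+1}$ descends.
\end{enumerate}
Indeed, inductively $I^\gamma_k(y)=\bar I^\gamma_k(\pi y)\neq\emptyset$ for $y\in D_k$, while $I_k^\gamma(y)=\emptyset$ for $y\notin D_k$. This gives (a). For (b), if $\pi y=\pi y'$, then $y$ and $y'$ share a realizer, so $\gamma(x(y))$ meets $\gamma(x(y'))$.

For $k<n$, (b) applied to $\gamma_0$ lets us continue with $X_{k+1}=\pi(D_{k+1})$. Finally, let $X_{n+1}$ consist of all total functions $X_n\to A$. Define $\Phi_D\colon X_{n+1}\pto A$ by
\[
\Phi_D(h)=a\quad\text{if}\quad\{\Phi(F)\mid F\in\dom\Phi\text{ descends and }\pi F=h\}=\{a\}.
\]
Apply theorem \ref{thm:main} to $X$ and $\Phi_D$. The resulting pca is discrete. Let $A[\Phi,D]$ be this pca with all elements declared computable. The morphism $\iota(a)=\{a\}$ is discrete and decidable.

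Let $\gamma$ be as in (ii). By (a), $\Phi_D$ is $\gamma$-effective and all atoms are $\gamma$-representable. So $\gamma_{\Phi_D}$ is total. As $B$ is ordinary, it is a morphism $A[\Phi,D]\to B$. Taking $\gamma=\gamma_0$ and using lemma \ref{lem:I}(ii), we obtain:
\begin{enumerate}[(a)]\setcounter{enumi}{2}
\item For $k\le n$, every $\iota$-representable function $X_k\to A$ is $\gamma_0$-representable.
\end{enumerate}

We show by induction that $\iota$ has support $D$. Suppose this holds up to level $k<n$. If $x\in D_{k+1}$, then $\pi x$ is an atom, so $x$ is $\iota$-representable by (a) and theorem \ref{thm:main}(i). Conversely, let $x$ be $\iota$-representable. It descends by (b), and it is $\gamma_0$-representable by (a), (c) and (a) again. So $x\in D_{k+1}$.

The same argument shows that every $\iota$-representable $F\in\dom\Phi$ descends and is $\gamma_0$-representable. If $F'\in\dom\Phi$ and $\pi F'=\pi F$, then $F$ and $F'$ share a $\gamma_0$-realizer. Since $\Phi$ is $\gamma_0$-effective and $\gamma_0$ is discrete, $\Phi(F')=\Phi(F)$. Hence $\Phi_D(\pi F)=\Phi(F)$. By (a), an $\iota$-realizer of $\Phi_D$ therefore realizes $\Phi$. This proves (i).

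Between morphisms with support $D$, being $n$-closed over $\cS$ and over $X$ are the same, by (a). So $\gamma_{\Phi_D}$ is $n$-closed. Any other $n$-closed morphism out of $A[\Phi,D]$ is also one out of $A[\Phi_D]$, and theorem \ref{thm:main}(iii) gives uniqueness.
\end{proof}

\begin{remark}
Total $n$-closed morphisms preserve the support. Hence every discrete decidable $\gamma$ for which $\Phi$ is effective receives such a morphism from exactly one $A[\Phi,D]$, uniquely up to equivalence. In other words, these pcas form a multi-initial family. The family is never empty: the support $(\cS_0,\ldots,\cS_n)$ is obtained by declaring all elements of $A[\Phi]$ computable. For $n=0$ there is only one support, which explains why a single pca suffices in type 2.
\end{remark}

\section{Limits of the Universal Property}
We now show that no other construction can do with less closedness. Let $A=\Kone$ and $X=\cS$, so that $\cS_k$ has cardinality $\beth_k$. Let $n\ge1$, and define $\exists^{n+2}$ on $\cS_{n+1}$ by
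\[
\exists^{n+2}(F)=\begin{cases}0&\text{if $F$ is constantly }0,\\1&\text{otherwise.}\end{cases}
\]
Fix any decidable $\eta\colon\Kone\pto U$ for which $\exists^{n+2}$ is effective. The pca $U$ need not be ordinary. Note that $\eta$ is total and that the sets $\eta(a)$ are pairwise disjoint.

\begin{lemma}\label{lem:full}
For $k\le n$, every element of $\cS_k$ is $\eta$-representable, and different elements of $\cS_k$ have no common realizer.
\end{lemma}
\begin{proof}
Suppose $y\in\cS_n$ has no realizer. Then $\k b$ with $b\in\eta(0)$ realizes both the zero functional and the characteristic function of $\{y\}$. Applying a realizer of $\exists^{n+2}$ gives an element of $\eta(0)\cap\eta(1)$, which is impossible.

For lower types we use the standard retractions. Define $i_k\colon\cS_k\to\cS_{k+1}$ and $j_k\colon\cS_{k+1}\to\cS_k$ as follows: $i_0(a)$ is the constant function $a$, and
\[
j_0(z)=z(0),\qquad i_{k+1}(x)=x\circ j_k,\qquad j_{k+1}(z)=z\circ i_k.
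\]
By induction, $j_ki_k$ is the identity, and both maps are computed on realizers by elements of $U$. So $x$ is representable as soon as $i_k(x)$ is, and the first claim follows by downward induction.

For the second claim in type $k\ge1$, apply a common realizer of $x$ and $x'$ to a realizer of any $y\in\cS_{k-1}$. This shows that $x(y)=x'(y)$.
\end{proof}

\begin{theorem}\label{thm:sharp}
Let $l\in\{n-1,n-2\}$ with $l\ge0$. There are an ordinary pca $W$, a decidable $\gamma\colon\Kone\to W$ for which $\exists^{n+2}$ is effective, and total decidable morphisms $\varepsilon_1,\varepsilon_2\colon U\to W$ that are $l$-closed from $\eta$ to $\gamma$, such that:
\begin{enumerate}[(i)]
\item If $l=n-1$, then $\varepsilon_1\not\preceq\varepsilon_2$.
\item If $l=n-2$, then no morphism $\varepsilon\colon U\pto W$ satisfies $\varepsilon\eta\preceq\gamma$, $\varepsilon_1\preceq\varepsilon$ and $\varepsilon_2\preceq\varepsilon$.
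\end{enumerate}
\end{theorem}
\begin{proof}
The idea is to embed two copies of $U$ that can exchange only objects of type at most $l$. Choose a realizer $u_x\in U$ for every $x\in\cS_k$, $k\le n$.

Repeat the construction of section \ref{sec:construction} for $\Phi=\exists^{n+2}$, with two more kinds of atoms. These are discretely ordered copies $U^j=\{u^j\mid u\in U\}$ of $U$, for $j=1,2$. For $j=1,2$ and $k\le l$, add symbols with the clauses
\begin{align*}
\sy{app}_j\circ(u^j\star v^j)&=(uv)^j&&\text{if $uv$ is defined in }U,\\
\sy{put}_{j,k}\circ x&=(u_x)^j&&\text{if }x\in\cS_k,\\
\sy{get}_{j,k}\circ u^j&=x&&\text{if $x\in\cS_k$ and }u\in I_k^\eta(x).
\end{align*}
The last clause is single-valued by lemma \ref{lem:full}. Let $W$ be the resulting discrete pca with all elements declared computable, and put $\gamma(a)=\{a\}$. The proof of lemma \ref{lem:names} applies unchanged. So $\exists^{n+2}$ is $\gamma$-effective, and $I_k^\gamma(x)\cong\{x\}$ on $\cS_k$ for $k\le n$.

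Put $\varepsilon_j(u)=\{v^j\mid v\le u\}$. This is a total morphism, tracked by means of $\sy{app}_j$. For $k\le l$, the symbols $\sy{get}_{j,k}$ and $\sy{put}_{j,k}$ witness $\varepsilon_jI_k^\eta(x)\cong\{x\}$. So $\varepsilon_j$ is $l$-closed, and it is decidable by (M4).

Let $L=\cS_0\cup\dots\cup\cS_l$, and fix $j$. Let $M\subseteq U$ be closed under application and contain $u_x$ for all $x\in L$. Let $\theta\colon M\to U$ preserve defined applications, fix these $u_x$, and send realizers of each $x\in L$ to realizers of $x$. Write $W_M$ for the set of trees all of whose atoms from $U^j$ come from $M$. Let $\theta$ act on $W_M$ by acting on those atoms.

\medskip\noindent\emph{Claim.} If $v,v'\in W_M$ and $vv'=w$, then $w\in W_M$ and $(\theta v)(\theta v')=\theta w$.

\medskip
We prove this for each $m_\alpha$ by induction on $\alpha$. As the order is discrete, limit stages are unions and cause no difficulty. At a successor stage, (C3) follows from the induction hypothesis. The clauses for $\sy{app}_j$, $\sy{put}_{j,k}$ and $\sy{get}_{j,k}$ follow from the assumptions on $M$ and $\theta$. In (C7) and (C8), the right argument $v'$ determines a total function on some $\cS_{k-1}$. The elements of $\cS_{k-1}$ lie in $W_M$ and are fixed by $\theta$. So by the induction hypothesis $\theta v'$ determines the same function, and the result is the same atom, which $\theta$ fixes. The remaining clauses are respected because $\theta$ preserves shapes and kinds and fixes all leaves outside $U^j$. This proves the claim.

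(i) Suppose $t\in W$ witnesses $\varepsilon_1\preceq\varepsilon_2$. Take $j=2$. Let $M$ be the closure under application of the $u_x$ with $x\in L$ and the finitely many $u$ for which $u^2$ occurs in $t$. Let $\theta$ be the inclusion. Then $|M|\le\beth_{n-1}$.

For $y\in\cS_n$ we have $t\,(u_y)^1=v^2$ for some $v\le u_y$. Both $t$ and $(u_y)^1$ lie in $W_M$, so $v\in M$ by the claim. Thus $M$ contains a realizer of each of the $\beth_n$ elements of $\cS_n$. This contradicts lemma \ref{lem:full}.

(ii) Suppose $\varepsilon$ exists. Let $r$ track it, let $t_j$ witness $\varepsilon_j\preceq\varepsilon$, and let $t_0$ witness $\varepsilon\eta\preceq\gamma$. Put $t=\la xx'\ra t_0(r(t_1x)(t_2x'))$. Since $u_yu_z\in\eta(y(z))$, we have
\begin{equation}\label{eq:mixed}
t\,(u_y)^1\,(u_z)^2=y(z)\qquad\text{for all }y\in\cS_n,\ z\in\cS_{n-1}.
\end{equation}
Take $j=1$. Let $M_0$ consist of the $u_x$ with $x\in L$ and the $u$ for which $u^1$ occurs in $t$. There are $\beth_{n-2}$ applicative terms $\tau$ in one variable with constants from $M_0$. Let the \emph{diagram} of $y\in\cS_n$ record which $\tau(u_y)$ are defined, which of them are equal, and which of them realize which $x\in L$.

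There are at most $2^{\beth_{n-2}}=\beth_{n-1}$ diagrams. So two different $y,y'\in\cS_n$ have the same diagram. Let $M$ be the set of defined values $\tau(u_y)$, and put $\theta(\tau(u_y))=\tau(u_{y'})$. Equality of the diagrams shows that $\theta$ is well defined and satisfies the assumptions of the claim. It fixes $t$, each $(u_z)^2$ and each natural number. Applying the claim twice to \eqref{eq:mixed} gives
\[
t\,(u_{y'})^1\,(u_z)^2=y(z)\qquad\text{for all }z\in\cS_{n-1}.
\]
Comparing with \eqref{eq:mixed} for $y'$, we get $y=y'$, a contradiction.
\end{proof}

Since $U$ was arbitrary, no pca satisfies theorem \ref{thm:main}(iii) for $\exists^{n+2}$ with $n-1$ in place of $n$, or part (iv) with $n-2$ in place of $n-1$. In particular, uniqueness of factorizations cannot be achieved for $\exists^3$, and the existence of largest factorizations cannot be achieved for $\exists^4$. The pca $W$ is ordinary, the $\varepsilon_j$ are total, and $\gamma$ has full support. So the closedness in theorem \ref{thm:ordinary} cannot be weakened either.

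\begin{remark}
The two failures just mentioned also occur among the monotone partial functionals. Embed $\cS_k$ in $\cM_k$ by $a^*=a$ and $x^*(y')=x(y)$ whenever $y'\le y^*$. By induction, different $y^*$ have no common lower bound, so this is well defined. By another induction and lemma \ref{lem:I}(i), $x$ and $x^*$ have the same realizers. Hence $\exists^{n+2}$ and $(\exists^{n+2})^*$ are effective for the same morphisms.
\end{remark}

\section{Local Operators}
Zoethout \cite{Z} shows that, as far as first-order functions are concerned, making a type 3 functional effective amounts to adding a single first-order oracle. The same holds in every finite type.

\begin{corollary}\label{cor:first}
In the situation of theorem \ref{thm:main}, there is $f\in[A\pto A]$ such that the following are equivalent for $h\in[A\pto A]$:
\begin{enumerate}[(i)]
\item $h$ is effective for every decidable continuous morphism for which $\Phi$ is effective.
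\item $h$ is $\iota$-effective.
\item There is $c\in A^\#$ with $f(ca)\lesssim h(a)$ for all $a\in A$.
\end{enumerate}
In particular, $f$ itself satisfies (i).
\end{corollary}
\begin{proof}
Clearly (i) implies (ii). The converse follows from lemma \ref{lem:I}(ii) applied to $\gamma_\Phi$, since morphisms send computable elements to sets containing a computable element.

Code the closed applicative terms over $\Sigma\cup A$ in $A$. Put $\code a=\p\,\overline0\,a$, put $\code\sigma=\p\,\overline i\,\k$ for the symbol $\sigma$ of kind $i$, and put $\code{\tau\tau'}=\p\,\overline{n+1}\,(\p\,\code\tau\,\code{\tau'})$. As $\iota$ is decidable, the recursion theorem in $A[\Phi]$ gives $E\in V^\#$ with $E\code\tau\lesssim\tau$ for all $\tau$. Let $f=\hat E_1$. Then $E$ realizes $f$, so (iii) implies (ii) by (M1).

Conversely, a computable realizer of $h$ lies above the value of a closed term $\tau$ over $\Sigma\cup A^\#$, and this value also realizes $h$. Choose $c\in A^\#$ with $ca\le\code{\tau a}$ for all $a$. Then $E(ca)\lesssim\tau a\lesssim h(a)$, which gives (iii).
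\end{proof}

Now let $A$ be ordinary. For $P,Q\subseteq A$, let $P\to Q$ be the set of $a$ with $aP\subseteq Q$. A \emph{local operator} is a map $J\colon\mathcal P(A)\to\mathcal P(A)$ for which there are $e_1,e_2,e_3\in A$ such that for all $P,Q$:
\[
e_1\in P\to JP,\qquad e_2\in JJP\to JP,\qquad e_3\in(P\to Q)\to(JP\to JQ).
\]
Local operators are preordered by $\preceq$. For a partial function $f$ on $A$ there is a least local operator $J_f$ among those $J$ for which some $b$ satisfies $ba\in J\{f(a)\}$ for all $a\in\dom f$. Its subtopos is the realizability topos of $A[f]$; see \cite{FvOgeom} and \cite[Section 5.1]{FvO}. We put $J_\Phi=J_f$, with $f$ as in corollary \ref{cor:first}.

Define $I_0^J(a)=\{a\}$ and
\[
I^J_{k+1}(x)=\{b\in A\mid b\,I_k^J(y)\subseteq J\{x(y)\}\text{ for all }y\in\dom x\}.
\]
Call $\Phi$ \emph{$J$-effective} if $I^J_{n+2}(\Phi)\neq\emptyset$. For a total functional of type 2 this is the hypothesis of \cite[Theorem 5.4]{FvO}. The following gives the analogue of that theorem in all finite types, under a disjointness assumption on $J$.

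\begin{corollary}
Suppose the sets $J\{a\}$ are pairwise disjoint. If $\Phi$ is $J$-effective, then $J_\Phi\preceq J$.
\end{corollary}
\begin{proof}
As is done in \cite{FvO} for Pitts' operator, define a new application on $A$ by letting $a*b=c$ if $ab\in J\{c\}$. Put $\sy b=\la xy\ra e_2(e_3yx)$, so that $\sy bxy\in JQ$ whenever $x\in JP$ and $y\in P\to JQ$. Then $(A,*)$ is an ordinary pca, with
\begin{align*}
\k'&=\la x\ra e_1(\la y\ra e_1x),\\
\s'&=\la x\ra e_1\bigl(\la y\ra e_1\bigl(\la z\ra\sy b\,(xz)\,(\la u\ra\sy b\,(yz)\,(\la v\ra uv))\bigr)\bigr).
\end{align*}
The map $\gamma(a)=\{a\}$ is a morphism $A\to(A,*)$, tracked by $\la x\ra e_1(\la y\ra e_1(xy))$. It is decided by $\la x\ra e_1(x\true'\false')$, where $\true',\false'$ are the booleans of $(A,*)$. By definition, $I_k^\gamma=I_k^J$ for all $k$. So $\Phi$ is $\gamma$-effective, and by corollary \ref{cor:first} so is $f$. This says that some $b$ satisfies $ba\in J\{f(a)\}$ for all $a\in\dom f$. Hence $J_f\preceq J$.
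\end{proof}

In contrast to type 2, the operator $J_\Phi$ need not make $\Phi$ effective. By lemma \ref{lem:full}, $\exists^3$ is not effective for any decidable morphism from $\Kone$ to a countable pca, such as $\Kone[f]$.

\end{document}
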